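\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bz}{\mathbb Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\p}{\partial}

\title{Stability in controlled $L$--theory without splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18F25, 57R67}
\keywords{controlled $L$--groups, squeezing}

\begin{document}

\begin{abstract}
We give a short proof of the Pedersen--Yamasaki stability theorem for
delta-epsilon controlled $L$--groups over a finite polyhedron. It uses
neither splitting nor projective modules, and it treats all dimensions
$n\ge0$ alike.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

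Let $p_X\colon M\to X$ be a map to a metric space, $R$ a ring with
involution, and $n\ge0$ an integer. For $0<\epsilon\le\delta$, Ranicki and
Yamasaki \cite{RY} define a group $L_n^{\delta,\epsilon}(X;p_X,R)$. Its
elements are represented by $n$--dimensional quadratic Poincar\'e complexes
of radius $\epsilon$, made of finitely generated free geometric $R$--modules
on $p_X$. Two of these are identified when Poincar\'e cobordisms of radius
$\delta$ join them. Enlarging $\delta$ and $\epsilon$ gives a relax-control
homomorphism. We reprove the following result of Pedersen and Yamasaki
\cite[Theorem~1]{PY}.

\begin{theorem}[Stability]\label{stability}
Let $n\ge0$ and let $X$ be a finite polyhedron. There are $\delta_0>0$ and
$\kappa>1$, depending only on $n$ and $X$, such that the relax-control map
\[
L_n^{\delta,\epsilon}(X;p_X,R)\longrightarrow
L_n^{\delta',\epsilon'}(X;p_X,R)
\]
is an isomorphism for every polyhedral stratified system of fibrations
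$p_X\colon M\to X$ and every ring with involution $R$, provided that
\[
\kappa\epsilon\le\delta\le\delta_0,\qquad
\kappa\epsilon'\le\delta'\le\delta_0,\qquad
\delta\le\delta',\qquad \epsilon\le\epsilon'.
\]
\end{theorem}

As in \cite{PY}, $X$ is a simplicial complex in a Euclidean space, and $p_X$
is stratified with respect to the given triangulation.

Stability follows once small complexes and pairs can be squeezed to
arbitrarily small ones. The usual way to squeeze is to split a complex into
pieces, and splitting has a $K$--theoretic obstruction. Yamasaki \cite{Y}
removes it by passing to $L^{-\infty}$, which is also the setting of the
stability theorem of Bartels and L\"uck \cite[Theorem~5.3]{BL}. The
obstruction vanishes for $R=\bz$ and trivial local fundamental groups, the
case treated by Pedersen, Quinn and Ranicki \cite{PQR} and, geometrically, by
Ferry \cite{F}. The only proof of Theorem~\ref{stability} known to us is the
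one in \cite{PY}. It splits with a projective boundary, stacks copies of one
piece, and makes the stack free by an Eilenberg swindle. This is repeated at
every vertex, on a succession of spaces with blown-up metrics, and the cases
$n=0,1$ are deduced from periodicity.

Our argument performs the swindle on whole complexes. In
Section~\ref{sec:cancel} we show that the common part of two Poincar\'e pairs
can be cancelled from their difference, and that the result is free. In
Section~\ref{sec:pleat} we apply this to $N+1$ copies of a pair and $N$
copies of its negative. The outcome carries a new coordinate $t_v$, in which
it is as finely controlled as we wish, and which records roughly whether the
barycentric coordinate $x_v$ is positive. In Section~\ref{sec:proof} we do
this once for each vertex $v$ and then replace the $x_v$ by the $t_v$, using
one straight-line homotopy. That completes the proof, with the description of
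$p_X$ used in \cite{PY}. Section~\ref{sec:variation} is a supplement, showing
that one may instead start directly from Quinn's definition \cite{Q}.

Several ingredients are borrowed. From \cite{PY} come the use of many layers,
one vertex at a time, and the passage from squeezing to stability.
Alternating an object with its inverse is the device behind squeezing in
$K$--theory; see Pedersen \cite{P} and Quinn \cite{Q,QK}. The cancellation
lemma is modelled on the difference construction of \cite{ABS}, and its proof
begins with Ranicki's algebraic surgery \cite{R1}. Cutting along based
subcomplexes is as in \cite{Y}. The only controlled results that we quote are
the glueing and homotopy invariance statements of \cite{RY} recalled below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Glueing and cancellation}\label{sec:cancel}

We use the terminology of \cite{RY} and drop the word ``quadratic''. An
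$m$--dimensional complex lies in degrees $0,\dots,m$. A Poincar\'e complex is
regarded as a pair with zero boundary, and is then called \emph{closed}.

A Poincar\'e pair on a space $Y$ consists of finitely many geometric modules
(free modules with basis elements placed in $Y$) and geometric morphisms
(linear combinations of paths), subject to relations which hold up to
homotopy of paths. Among the morphisms we count the contractions of the
mapping cones of the duality maps. Given a control map $Y\to X$, we say that
the pair has \emph{size} $r$ if all these paths and homotopies have diameter
at most $r$ in $X$. Size and radius agree up to universal constant factors. A
direct sum of any number of pairs of size $r$ has size $r$. We write $O(r)$
for a multiple of $r$ by a constant depending only on $n$ and $X$.

\begin{proposition}\label{glue}
{\rm(1)} Poincar\'e complexes joined by a finite sequence of Poincar\'e
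cobordisms of radius $\delta$ are joined by a single one of radius
$100\delta$.

{\rm(2)} Let $c$ be a Poincar\'e complex on $Y$, and $H_s\colon Y\to M$ a
homotopy such that every image $H_s(c)$ has size $r>0$. Then $H_0(c)$ and
$H_1(c)$ are joined by a Poincar\'e cobordism of size $O(r)$.
\end{proposition}

\begin{proof}
Part (1) is contained in \cite[Proposition~3.7]{RY}. For (2) we argue as in
\cite[Proposition~3.10]{RY}. The data of $c$ occupy a compact set. So for $s$
close to $s'$ the tracks of the homotopy give an isomorphism
$H_s(c)\to H_{s'}(c)$ of size $O(r)$, and hence a cobordism of size $O(r)$
\cite[Proposition~2.9]{RY}. Now apply (1).
\end{proof}

We first prove the cancellation lemma without control, for finite chain
complexes in an additive category with involution \cite{R2}. Write
$C\otimes D$ for the complex $\operatorname{Hom}(C^{-*},D)$, $T$ for
transposition, $\Sigma$ for suspension and $\cc(f)$ for a mapping cone. We
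use the Koszul sign rule. An $m$--cycle of $C\otimes D$ is a chain map
$C^{m-*}\to D$, and is \emph{nonsingular} if this map is a chain equivalence.
Let $W$ be the standard free $\bz[\bz/2]$--resolution of $\bz$, and put
\[
W_\%C=W\otimes_{\bz[\bz/2]}(C\otimes C),\qquad
\sigma\colon W_\%C\to C\otimes C,\quad \sigma\psi=(1+T)\psi_0 .
\]
An $m$--dimensional structure on $f\colon\p C\to C$ is an $m$--chain $\psi$
of $W_\%C$ and a cycle $\p\psi$ of $W_\%\p C$ with $d\psi=f_\%\p\psi$. Set
$C^\dagger=\cc(f)^{m-*}$. The pair is Poincar\'e if $\sigma\p\psi$ is
nonsingular and the duality map $C^\dagger\to C$, given by $\sigma\psi$ and
$\sigma\p\psi$, is a chain equivalence.

Poincar\'e structures are homotopy invariant. That is, suppose
$f'\colon\p C'\to C'$ is a chain map, and $g\colon\p C\to\p C'$,
$g'\colon C\to C'$ are chain equivalences with $f'g\simeq g'f$. Then a
Poincar\'e structure on $f$ induces one on $f'$, with boundary $g_\%\p\psi$;
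the formula is in \cite[Proposition~3.8]{RY}. Using a mapping cylinder we can
therefore make $f$ a degreewise split inclusion, without changing the
boundary. We then call $C$ a \emph{based pair}, and write
$\overline C=C/\p C$. For a based pair $\p\psi=d\psi$, and the duality map is
an equivalence exactly when $\sigma\psi$ is nonsingular in
$C\otimes\overline C$.

If $Q$ is a based pair, then so is $Q^\dagger$, with
$\p Q^\dagger=(\p Q)^{m-1-*}$ and $\overline{Q^\dagger}=Q^{m-*}$. By the
definition of a cone, a map of based pairs $k\colon Q^\dagger\to K$ is the
same thing as an $m$--chain $z\in Q\otimes K$ with $dz\in\p Q\otimes\p K$.
The correspondence is $z=(1\otimes k)u$, where $u\in Q\otimes Q^\dagger$
corresponds to the identity, and $du$ plays the same role for $\p Q$. The
chain $u$ is nonsingular in $Q\otimes\overline{Q^\dagger}$, where it is the
identity. It is also nonsingular in $\overline Q\otimes Q^\dagger$, where it
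is dual to the equivalence $\cc(\p Q\to Q)\to\overline Q$.

\begin{lemma}[Cancellation Lemma]\label{cancel}
Let $a=(A,\alpha)$ and $b=(B,\beta)$ be $m$--dimensional based Poincar\'e
pairs. Let $q_A\colon A\to Q$ and $q_B\colon B\to Q$ be maps of based pairs
which, as maps of graded pairs, are the projections of direct sums
$A=A'\oplus Q$ and $B=B'\oplus Q$. Suppose that
$(q_A)_\%\alpha=(q_B)_\%\beta$. Then one can construct an $m$--dimensional
Poincar\'e pair $e$, on a chain map $\p E\to E$, such that:
\begin{enumerate}
\item $E=A'\oplus(B')^\dagger$ and $\p E=\p A'\oplus(\p B')^{m-1-*}$ as
graded objects;
\item if $a$ and $b$ are closed, then $e$ is Poincar\'e cobordant to
$a\oplus-b$;
\item $\p e$ is the complex which the construction gives for $\p a$ and
$\p b$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: surgery.} Put $C=A\oplus B$, $\psi=\alpha\oplus-\beta$ and
$j=(q_A\ \ q_B)\colon C\to Q$, so that $j_\%\psi=0$. Let $K=\ker j$, a based
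pair containing $A'$ with $K/A'\cong B$. Since $(j\otimes j)\sigma\psi=0$,
the chain $z=(j\otimes1)\sigma\psi$ lies in $Q\otimes K$, and
$dz\in\p Q\otimes\p K$. It defines a map of pairs $k\colon Q^\dagger\to K$.
Form the based pairs
\[
G=\cc(k\colon Q^\dagger\to K)\ \subset\ D=\cc(k\colon Q^\dagger\to C).
\]
Then $D/G=Q$ and $D/C=\Sigma Q^\dagger$. We write $j$ also for the projection
$D\to Q$, and split it as a map of graded pairs using $Q\subset A$. Let
$\gamma\colon Q^\dagger\to G$ be the inclusion of degree one, so that
$d\gamma+\gamma d=k$. Put $\xi=(1\otimes\gamma)u$ and
$\xi_\p=(1\otimes\gamma)du$. Then $d\xi=z-\xi_\p$ in $Q\otimes G$.

We use $\xi$ to push $\psi$ into $G$. Consider the complex
\[
\Lambda=\ker(j_\%\colon W_\%D\to W_\%Q)\big/W_\%G
=W\otimes_{\bz[\bz/2]}(Q\otimes G\oplus G\otimes Q)
=W\otimes_\bz(Q\otimes G).
\]
The map $\pi=(j\otimes1)\sigma\colon\Lambda\to Q\otimes G$ is induced by the
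augmentation $W\to\bz$, and $\pi[\psi]=z$. A contraction of $W$ onto $\bz$
gives a chain map $\iota\colon Q\otimes G\to\Lambda$ and a homotopy $h$ with
\[
\pi\iota=1,\qquad \pi h=0,\qquad dh+hd=1-\iota\pi .
\]
Let $\chi\in W_\%D$ and $\chi_\p\in W_\%\p D$ be the lifts, by the graded
splitting, of $\iota\xi+h[\psi]$ and $\iota\xi_\p+h[d\psi]$. In $\Lambda$ we
have
\[
[d\chi]=\iota z-\iota\xi_\p+[\psi]-\iota z-h[d\psi]=[\psi]-[\chi_\p].
\]
Hence $\theta=\psi-d\chi-\chi_\p$ lies in $W_\%G$. Its boundary
$d\theta=d\psi-d\chi_\p$ is the cycle of $W_\%\p G$ which the same formulae
give for $\p a$ and $\p b$. Note also that $\sigma\chi=\xi+T\xi$, because
$\pi[\chi]=\xi$.

\emph{Step 2: duality.} The chains $\sigma\psi\in C\otimes\overline C$ and
$\sigma\theta\in G\otimes\overline G$ are cycles, and their difference in
$D\otimes\overline D$ is $d\sigma\chi$. Together with $\sigma\chi$ they
define a chain map
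\[
\omega\colon D^{m+1-*}\longrightarrow
\Gamma=\cc(\overline C\oplus\overline G\to\overline D).
\]
Let $(S,S')$ be either $(C,G)$ or $(G,C)$. There is a map of degreewise split
short exact sequences
\[
\begin{CD}
(D/S)^{m+1-*} @>>> D^{m+1-*} @>>> S^{m+1-*}\\
@VVV @VV{\omega}V @VVV\\
\cc(\overline{S'}\to\overline D) @>>> \Gamma @>>> \Sigma\overline S
\end{CD}
\]
whose right-hand map is, up to sign, $\sigma\psi$ or $\sigma\theta$
respectively. The left-hand map, followed by the equivalence
$\cc(\overline{S'}\to\overline D)\to\overline D/\overline{S'}$, is the image
of $\xi+T\xi$ in $D/S\otimes\overline D/\overline{S'}$. This is the
suspension of $Tu\in Q^\dagger\otimes\overline Q$ if $S=C$, and of
$u\in Q\otimes\overline{Q^\dagger}$ if $S=G$. So the left-hand map is an
equivalence in both cases. The case $S=C$ now shows that $\omega$ is an
equivalence, and then the case $S=G$ shows that $\sigma\theta$ is
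nonsingular. The same argument applies to the boundaries, so $(G,\theta)$ is
a Poincar\'e pair. If $a$ and $b$ are closed, $\omega$ is the duality map of
the cobordism $(C\oplus G\to D,\chi)$, which is therefore Poincar\'e, and $D$
lies in degrees $0,\dots,m+1$.

\emph{Step 3: removing $Q$.} The quotient $G/A'$ is the cone of the map
$Q^\dagger\to B$ corresponding to $-(q_B\otimes1)\sigma\beta$. Up to sign,
this map is the composite
\[
Q^\dagger\xrightarrow{\ q_B^\dagger\ }B^\dagger
\xrightarrow{\ \text{duality}\ }B .
\]
The first map is a degreewise split injection with cokernel $(B')^\dagger$,
and the second is an equivalence. Hence $G/A'\simeq(B')^\dagger$, and
\[
G\cong\cc\bigl(\Sigma^{-1}(G/A')\to A'\bigr)\simeq
\cc\bigl(\Sigma^{-1}(B')^\dagger\to A'\bigr)=:E .
\]
The same construction for $\p a$ and $\p b$ gives an equivalence
$\p G\simeq\p E$. The complexes $E$ and $\p E$ have dimensions $m$ and $m-1$.
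Transport the pair $(G,\theta)$, and in the closed case the cobordism, along
these equivalences.
\end{proof}

\begin{corollary}\label{control}
For $m\le n+1$, Lemma~\ref{cancel} holds for geometric modules, with
equations read as homotopies. If the given data have size $r$, then $e$ and
the cobordism have size $O(r)$. If the boundary data have size $r_0$, then
$\p e$ has size $O(r_0)$. The construction does not depend on the control
map, so these estimates hold for several control maps at once.
\end{corollary}

\begin{proof}
The hypothesis of the lemma is a finite list of objects, morphisms and
relations, whose form depends only on $m$. Apply the lemma once, in the
additive category with involution presented by this list. Each resulting
morphism is a matrix of fixed integer polynomials in the given morphisms and
their duals. Each resulting relation is a fixed finite sum of terms
$f\rho g$, where $\rho$ is a given relation or its dual. Substituting
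geometric morphisms therefore multiplies sizes by at most a constant. By (3),
the formulae for $\p e$ can be taken to involve only the boundary data.
\end{proof}

\begin{remark}
Splitting requires a free model for a complex which is only known to be
contractible over some region, and this is where a projective class appears.
The complex $G$ is instead an extension of two complexes whose free models,
$A'$ and $(B')^\dagger$, are given in advance.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pleating}\label{sec:pleat}

Let $V$ be the set of vertices of $X$, and let $x_v$ $(v\in V)$ be the
barycentric coordinates of $x\in X$. The metric of $X$ is Lipschitz
equivalent to $\max_v|x_v-x'_v|$. All our estimates allow constant factors,
so we use the latter metric. Put
\[
w=\frac1{(2n+5)|V|}.
\]
Give the cube $I^k=[0,1]^k$ the maximum metric. A pair on $M\times I^k$ has
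\emph{size} $(r,\tau)$ if its paths and homotopies have diameter at most $r$
in $X$ and at most $\tau$ in $I^k$.

Here is the picture behind the next lemma. Stack $N+1$ copies of a manifold,
with $N$ oppositely oriented copies between them, and choose a separating
hypersurface. On one side cancel each negative copy against the copy above
it, and on the other side against the copy below it. What remains is the
original manifold, folded back and forth near the hypersurface. It climbs
from the bottom of the stack to the top in steps of height $1/N$.

\begin{lemma}[Pleating Lemma]\label{pleat}
There is a constant $\lambda\ge1$, depending only on $n$, with the following
property. Let $c$ be an $n$--dimensional Poincar\'e complex or an
$(n+1)$--dimensional Poincar\'e pair on $M\times I^k$, of size $(r,\tau)$,
where $\lambda r\le w$ and $\tau>0$. For each vertex $v$ one can construct a
Poincar\'e complex or pair $c^v$ of the same dimension on
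$M\times I^k\times I$, of size $(\lambda r,\lambda\tau)$, such that:
\begin{enumerate}
\item if a basis element of $c^v$ lies at $(y,t,t_v)$, then a basis element
of $c$ lies at $(y,t)$, and for $x=p_X(y)$ we have
\[
t_v=0\ \text{ if } x_v<w,\qquad t_v=1\ \text{ if } x_v\ge1/|V|;
\]
\item if $c$ is closed, then the images of $c$ and $c^v$ in $M$ are joined by
a Poincar\'e cobordism of size $\lambda r$;
\item $\p(c^v)=(\p c)^v$, where both sides are formed with the same $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a mapping cylinder, we may assume that $c=(C,\psi)$ is a based
pair. This leaves the boundary and the set of positions of basis elements
unchanged, and multiplies the size by a constant. So, for large enough
$\lambda$, no path of $c$ changes $x_v$ by more than $w$.

For $0\le\ell\le n+1$ consider the interval
\[
J_\ell=[(\ell+1)w,\ (2n+4-\ell)w].
\]
Write $C_\ell=C^-_\ell\oplus C^0_\ell\oplus C^+_\ell$, sorting the basis
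elements according as $x_v$ lies below, in or above $J_\ell$, and sort $\p C$
in the same way. Since $J_{\ell-1}$ is the $w$--neighborhood of $J_\ell$,
$C^0$ is a subcomplex. Since every $J_\ell$ contains the interval $J_{n+1}$
of length $w$, no path of $d$ or of $\psi$ joins $C^-$ to $C^+$. Thus
$C/C^0=C^-\oplus C^+$ as based pairs, and the image of $\psi$ has the form
$\psi^-\oplus\psi^+$.

Let $N=\lceil1/\tau\rceil$, and write $[i]$ for a copy placed at height
$t_v=i/N$. Put
\[
a=\bigoplus_{i=0}^Nc[i],\qquad b=\bigoplus_{i=1}^Nc[i],\qquad
Q=\bigoplus_{i=1}^N\bigl(C^-[i]\oplus C^+[i]\bigr).
\]
Let $q_B$ be the projection. Let $q_A$ project $C[i]$ to $C^-[i]$ if $i>0$,
and also to $C^+[i+1]$, along vertical paths of length $1/N$, if $i<N$. Both
maps carry the quadratic structure to
$\bigoplus_{i=1}^N(\psi^-[i]\oplus\psi^+[i])$. Their kernels are, as graded
modules,
\[
A'=C^-[0]\ \oplus\ \bigoplus_{i=0}^NC^0[i]\ \oplus\ C^+[N],\qquad
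B'=\bigoplus_{i=1}^NC^0[i].
\]
All these data have size $(O(r),O(\tau))$, with constants independent of $N$
and $X$. Let $c^v$ be the pair $e$ given by Corollary~\ref{control}.

Its basis elements lie at the positions of those of $A'$ and $B'$. This gives
(1), because basis elements with $x_v<w$ belong to $C^-$, and those with
$x_v\ge1/|V|$ belong to $C^+$. In the closed case $c^v$ is cobordant to
$a\oplus-b$. The image of $a\oplus-b$ in $M$ is the image of $c$ plus $N$
copies of the image of $c\oplus-c$, and these copies bound trivial
cobordisms. This gives (2). Finally, (3) follows from Lemma~\ref{cancel}(3),
since the intervals $J_\ell$ do not depend on $c$ or $r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{stability}}\label{sec:proof}

We take the hypothesis on $p_X$ in the form used in \cite[Section~4]{PY}: it
is fiber homotopy equivalent to a map $p'\colon M'\to X$ with an iterated
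mapping cylinder decomposition in the sense of Hatcher \cite{H}. Thus $M'$ is
a quotient of $\coprod_\Delta F_\Delta\times\Delta$, where $\Delta$ runs over
the closed simplices of $X$ and $F_\Delta$ is the fiber over the first vertex
of $\Delta$. For $x$ in a face $\Delta'$ of $\Delta$, the point $(y,x)$ is
identified with $(f(y),x)$, where $f\colon F_\Delta\to F_{\Delta'}$ is the
structure map. The projection is $p'[y,x]=x$.

\begin{lemma}[Squeezing]\label{squeeze}
There are $\delta_1>0$ and $\kappa>1$, depending only on $n$ and $X$, such
that the following hold for $0<\epsilon\le\delta\le\delta_1$.
\begin{enumerate}
\item An $n$--dimensional Poincar\'e complex on $p_X$ of radius $\delta$ is
joined to one of radius $\epsilon$ by a Poincar\'e cobordism of radius
$\kappa\delta$.
\item If an $n$--dimensional Poincar\'e complex on $p_X$ of radius $\epsilon$
bounds a Poincar\'e pair of radius $\delta$, then it bounds one of radius
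$\kappa\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the complex in (1) or the pair in (2), and let
$0<\tau\le\epsilon$. On $M\times I^0$, $c$ has size $(O(\delta),\tau)$. If
$\delta_1$ is small enough we can apply Lemma~\ref{pleat} once for each
vertex, obtaining $c'$ on $M\times I^V$ of size $(O(\delta),O(\tau))$. We may
also suppose that this size is at most $(w/2,1/3)$. In case (1), the image of
$c'$ in $M$ is cobordant to $c$ with size $O(\delta)$. In case (2),
Lemma~\ref{pleat}(3) shows that $\p c'$ has size $(O(\epsilon),O(\tau))$, and
that its image in $M$ is cobordant to $\p c$ with size $O(\epsilon)$.

Suppose a basis element of $c'$ lies over $(x,t)\in X\times I^V$. By
Lemma~\ref{pleat}(1), $t_v=0$ whenever $x_v<w$. Also some $t_v$ equals $1$,
since some $x_v$ is at least $1/|V|$. Therefore all paths and homotopies of
$c'$ lie over the closed set
\[
Z=\bigl\{(x,t)\ :\ \max_vt_v\ge\tfrac23,\ \text{ and }\
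x_v\ge\tfrac w2\ \text{ whenever }\ t_v>\tfrac13\bigr\}.
\]
Let $\widetilde Z$ be the preimage of $Z$ in $M\times I^V$. For $(x,t)\in Z$
put $\hat t_v=\max(t_v-\frac13,0)$ and
\[
\nu(t)=\frac{\sum_v\hat t_v\,v}{\sum_v\hat t_v},\qquad
h_s(x,t)=(1-s)\,x+s\,\nu(t)\qquad(0\le s\le1).
\]
The denominator is at least $\frac13$, so $\nu$ has Lipschitz constant
$3(|V|+1)$. If $\hat t_v>0$ then $x_v>0$, so $\nu(t)$ lies in every closed
simplex containing $x$. Hence $h_s$ maps $Z$ to $X$, and for $p'$ it is
covered by
\[
([y,x],t)\longmapsto[y,h_s(x,t)].
\]
This is well defined. It is continuous in all variables, because a quotient
map remains one after multiplication by $I^V\times I$ and restriction over a
closed set. Composing with the fiber homotopy equivalences, we get a homotopy
$H_s\colon\widetilde Z\to M$ covering $h_s$, with $H_0$ fiber homotopic to
the projection.

By the formula for $h_s$, the image $H_s(c')$ has size
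$O((1-s)\delta+\tau)$. In particular $H_1(c')$ has size $O(\tau)$, and we
choose $\tau$ so that it has radius $\epsilon$. In case (1),
Proposition~\ref{glue} joins $c$ to $H_1(c')$ by a cobordism of size
$O(\delta)$. In case (2), every $H_s(\p c')$ has size $O(\epsilon)$, so
Proposition~\ref{glue} joins $\p c$ to $H_1(\p c')$ by a cobordism of size
$O(\epsilon)$. Glueing on $H_1(c')$ gives a null-cobordism of $\p c$ of size
$O(\epsilon)$.
\end{proof}

To prove Theorem~\ref{stability}, take $\kappa$ from Lemma~\ref{squeeze} and
put $\delta_0=\delta_1/100$. By Lemma~\ref{squeeze}(1), a complex of radius
$\epsilon'$ is cobordant to one of radius $\epsilon$ through a cobordism of
radius $\kappa\epsilon'\le\delta'$. So the relax-control map is onto. If a
complex of radius $\epsilon$ represents zero in
$L_n^{\delta',\epsilon'}(X;p_X,R)$, then by Proposition~\ref{glue}(1) it
bounds a pair of radius $100\delta'\le\delta_1$. By Lemma~\ref{squeeze}(2) it
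bounds a pair of radius $\kappa\epsilon\le\delta$, and so it represents zero
in $L_n^{\delta,\epsilon}(X;p_X,R)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A variation}\label{sec:variation}

The hypothesis on $p_X$ was used only to cover the homotopy $h_s$. An
approximate covering is enough, and it can be obtained without any mapping
cylinder decomposition. Quinn's definition \cite[Section~8]{Q} provides
subcomplexes
\[
\emptyset=X_{-1}\subset X_0\subset\dots\subset X_k=X
\]
such that $p_X$ is a fibration over each stratum $S_j=X_j-X_{j-1}$. It also
provides a deformation of a neighborhood of each $X_j$ into $X_j$, fixed on
$X_j$ and covered by a deformation in $M$. Assume only this. Call $H$ an
\emph{$\eta$--lift} of $h$ if $p_XH$ is at distance less than $\eta$ from
$h$.

\begin{lemma}\label{lift}
Let $K$ be a finite polyhedron, $f\colon K\to M$ a map, and
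$h\colon K\times I\to X$ a homotopy of $p_Xf$ each of whose tracks stays in
one stratum. For every $\eta>0$, $f$ extends to an $\eta$--lift of $h$.
\end{lemma}

\begin{proof}
Call a homotopy \emph{short} if its tracks have small diameter in $X$. A
short homotopy of the restriction of a map to a subpolyhedron extends to a
short homotopy of the whole map: extend it arbitrarily, and damp it out away
from the subpolyhedron.

We first prove a local statement. \emph{Given a compact set $D\subset S_j$
and $\eta>0$, there is $\eta'\in(0,\eta]$ such that, for any finite
polyhedral pair $(L,L')$ and any map $g$ from $L\times I$ to the
$\eta'$--neighborhood of $D$, every $\eta'$--lift $H$ of $g$ on
$P=L\times0\cup L'\times I$ extends to an $\eta$--lift on $L\times I$.}

Indeed, as $\eta'\to0$ the deformation into $X_j$ gives arbitrarily short
homotopies from $g$ to a map $g'$ into $S_j$, and from $H$ to a map $H'$ into
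$p_X^{-1}(S_j)$. The maps $g'|P$ and $p_XH'$ are close to each other and lie
in a fixed compact subset of the ANR $S_j$, so a short homotopy in $S_j$
joins them. Hence $p_XH'$ extends to a map $L\times I\to S_j$ close to $g$.
By the fibration property, $H'$ extends to an exact lift of this map.
Extending the short homotopy from $H'$ back to $H$ proves the local
statement.

Now put $\eta_0=\eta$, and define open sets $U_j\subset K$ and numbers
$\eta_{j+1}$ for $j=0,\dots,k$ in turn. The compact set
\[
K_j=(p_Xf)^{-1}(X_j)-\bigcup_{i<j}U_i
\]
lies over $S_j$, so $D_j=h(K_j\times I)$ is a compact subset of $S_j$. Let
$\eta_{j+1}$ be the number $\eta'$ for $D_j$ and $\eta_j$. Let
$U_j\supset K_j$ consist of the points whose whole track is at distance less
than $\eta_{j+1}$ from $D_j$. The $U_j$ cover $K$, so after subdivision $K$
is a union of subcomplexes $L_j\subset U_j$. Apply the local statement over
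$L_k,L_{k-1},\dots,L_0$, in this order. On reaching $L_j$ we have an
$\eta_{j+1}$--lift, and we extend it to an $\eta_j$--lift.
\end{proof}

Return to the proof of Lemma~\ref{squeeze}. The pair $c'$ is the image of a
pair on a finite $2$--complex $K$ under a map $K\to\widetilde Z$, as in
\cite[Section~2.1]{QK}. The complex $K$ has a vertex for each basis element,
an edge for each path that occurs, and a $2$--cell for each homotopy or
equality between paths or their composites used in the relations. For
$0\le s\le1-\tau$ the point $h_s(x,t)$ stays in the open simplex containing
$x$. So Lemma~\ref{lift} gives a $\tau$--lift $H_s\colon K\to M$ on this
interval, starting at the projection. This adds at most $2\tau$ to each size,
and $H_{1-\tau}(c')$ has size $O(\tau\delta+\tau)=O(\tau)$. The proof ends as
before, with $H_{1-\tau}$ in place of $H_1$. Thus Theorem~\ref{stability}
also holds under Quinn's definition, with constants depending only on $n$ and
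$X$.

\begin{thebibliography}{99}

\bibitem{ABS} M.\,F. Atiyah, R. Bott, A. Shapiro, \emph{Clifford modules},
Topology 3, suppl.~1 (1964) 3--38.

\bibitem{BL} A. Bartels, W. L\"uck, \emph{The Borel conjecture for hyperbolic
and CAT(0)--groups}, Ann. of Math. 175 (2012) 631--689.

\bibitem{F} S.\,C. Ferry, \emph{Epsilon-delta surgery over $\bz$}, Geom.
Dedicata 148 (2010) 71--101.

\bibitem{H} A.\,E. Hatcher, \emph{Higher simple homotopy theory}, Ann. of
Math. 102 (1975) 101--137.

\bibitem{P} E.\,K. Pedersen, \emph{Controlled algebraic $K$--theory, a
survey}, Contemp. Math. 258 (2000) 351--368.

\bibitem{PQR} E.\,K. Pedersen, F. Quinn, A. Ranicki, \emph{Controlled surgery
with trivial local fundamental groups}, in: High-dimensional manifold
topology, World Scientific (2003) 421--426.

\bibitem{PY} E.\,K. Pedersen, M. Yamasaki, \emph{Stability in controlled
$L$--theory}, Geom. Topol. Monogr. 9 (2006) 67--86.

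\bibitem{Q} F. Quinn, \emph{Ends of maps, II}, Invent. Math. 68 (1982)
353--424.

\bibitem{QK} F. Quinn, \emph{Controlled $K$--theory I: Basic theory},
arXiv:math/0402396.

\bibitem{R1} A. Ranicki, \emph{The algebraic theory of surgery I.
Foundations}, Proc. London Math. Soc. 40 (1980) 87--192.

\bibitem{R2} A. Ranicki, \emph{Additive $L$--theory}, $K$--Theory 3 (1989)
163--195.

\bibitem{RY} A. Ranicki, M. Yamasaki, \emph{Controlled $L$--theory}, Geom.
Topol. Monogr. 9 (2006) 105--153.

\bibitem{Y} M. Yamasaki, \emph{$L$--groups of crystallographic groups},
Invent. Math. 88 (1987) 571--602.

\end{thebibliography}

\end{document}
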